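# The Baer–Suzuki width of a complete class of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak X$ be a proper class of finite groups closed under subgroups, quotients and extensions, and let $m\ge4$. Using the classification of finite simple groups, we prove that $m$ conjugates always detect the $\mathfrak X$-radical if and only if $\mathfrak X$ contains neither $\mathrm{Sym}_{m+1}$ nor a group $\mathrm{Sp}_{2\lfloor m/2\rfloor}(p)$ with $p$ an odd prime. This determines the Baer–Suzuki width of every such class that contains a group of order $6$.

## Introduction

All groups are finite. A nonempty class $\mathfrak X$ of groups is *complete* if it is closed under subgroups, homomorphic images and extensions. It is *proper* if it omits some group. Examples are the $\pi$-groups, the solvable groups, and the groups that do not involve a given simple group as a section. Every group $G$ has a largest normal $\mathfrak X$-subgroup $G_{\mathfrak X}$.

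**Baer–Suzuki Theorem.** *An element of $G$ lies in $O_p(G)$ exactly when any two of its conjugates generate a $p$-group.*

Gordeev, Grunewald, Kunyavskii and Plotkin [GGKP1] defined the *Baer–Suzuki width* $\mathrm{BS}(\mathfrak X)$ as the least $m$ such that, in every group $G$,
$$G_{\mathfrak X}=\{x\in G\mid \langle x_1,\dots,x_m\rangle\in\mathfrak X\text{ for all }x_1,\dots,x_m\in x^G\}.$$
They asked for which classes it is finite. The solvable groups have width $4$ [FGG, GGKP2], and classes of groups of odd order have width at most $2$ [R1].

For the $\pi$-groups, Yang, Revin and Vdovin [YRV] proved that the width lies between $r-1$ and $\max\{11,2(r-2)\}$, where $r$ is the least prime outside $\pi$. They conjectured that it is $r-1$ when $r\ge5$. This was verified for groups with composition factors in several families [YWR, YWRV, WGR, RZ1].

For an arbitrary proper complete class, let $\Upsilon(\mathfrak X)$ be the largest $n$ with $\mathrm{Sym}_n\in\mathfrak X$. Revin [R2] proved that
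$$\Upsilon(\mathfrak X)\le \mathrm{BS}(\mathfrak X)\le\max\{11,\,2\Upsilon(\mathfrak X)+1\}.$$
How the width depends on $\Upsilon$ is the subject of Problem 21.112 of the Kourovka Notebook [KN].

Transpositions and symplectic transvections give two obstructions to small width.

**Proposition 1.** *Let $m\ge2$. If a proper complete class $\mathfrak X$ contains $\mathrm{Sym}_{m+1}$, or contains $\mathrm{Sp}_{2\lfloor m/2\rfloor}(p)$ for an odd prime $p$, then $\mathrm{BS}(\mathfrak X)>m$.*

We claim no novelty for these examples. Our main theorem says that there are no other obstructions.

**Theorem 1.** *Let $\mathfrak X$ be a proper complete class and $m\ge4$. Then $\mathrm{BS}(\mathfrak X)\le m$ if and only if*

$(*)$ *$\mathrm{Sym}_{m+1}\notin\mathfrak X$, and $\mathrm{Sp}_{2\lfloor m/2\rfloor}(p)\notin\mathfrak X$ for every odd prime $p$.*

Let $\sigma(\mathfrak X)$ be the least even $n\ge2$ such that $\mathrm{Sp}_n(p)\notin\mathfrak X$ for all odd primes $p$.

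**Theorem 2.** *If a proper complete class $\mathfrak X$ contains a group of order $6$, then*
$$\mathrm{BS}(\mathfrak X)=\max\{\Upsilon(\mathfrak X),\sigma(\mathfrak X)\}.$$

The hypothesis is equivalent to $\Upsilon(\mathfrak X)\ge4$. For the remaining classes Theorem 1 gives $\mathrm{BS}(\mathfrak X)\le4$, and we do not determine their exact width.

**Corollary 1.** *Among complete classes with $\Upsilon=n\ge4$, the least width is $n$. The greatest width is $4,5,8$ for $n=4,5,6$ respectively, and $2n$ for $n\ge7$.*

That $2n$ is attained may already be known. We include a proof for completeness.

**Corollary 2.** *Let $S$ be a simple group and $m\ge4$. The following are equivalent.*

1. *Whenever $S$ is involved in a normal closure $\langle x^G\rangle$, it is involved in a subgroup generated by $m$ conjugates of $x$.*
2. *$S$ is involved in $\mathrm{Sym}_{m+1}$ and in $\mathrm{Sp}_{2\lfloor m/2\rfloor}(p)$ for every odd prime $p$.*

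Conjectures 1 and 2 of [YRV] for $r\ge5$ are the special case in which $S$ has order $r$.

We derive all these results from a statement about simple groups.

**Theorem 3.** *Let $m\ge4$, and let the complete class $\mathfrak X$ satisfy $(*)$. If $L\notin\mathfrak X$ is a nonabelian simple group and $1\ne x\in\mathrm{Aut}(L)$, then some $m$ conjugates of $x$ under $L$ generate a group outside $\mathfrak X$.*

As in [YRV], the proof is an induction through sections, based on the bounds of Guralnick and Saxl [GS] for the number of conjugates that generate $L$. Those bounds alone are too weak. We sharpen them where necessary by a lemma on parabolic subgroups, and in exceptional groups we enlarge Levi subgroups to subsystem subgroups.

## 1. Preliminaries

### 1.1. Reduction to almost simple groups and general lemmas

The first lemma is standard; compare [R1, R2].

**Lemma 1.1.** *Let $\mathfrak X$ be complete and $\mathrm{BS}(\mathfrak X)>m\ge3$. Then there are a nonabelian simple group $L\notin\mathfrak X$ and $1\neq x\in \mathrm{Aut}(L)$ such that any $m$ conjugates of $x$ under $L$ generate an $\mathfrak X$-group.*

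*Proof.* Choose $G$ of least order with an element $x\notin G_{\mathfrak X}$ any $m$ conjugates of which generate an $\mathfrak X$-group. By minimality, $G_{\mathfrak X}=1$ and $G=\langle x^G\rangle$. Also $x\in H_{\mathfrak X}$ whenever $x\in H<G$. Let $N$ be a minimal normal subgroup. Then $G/N\in\mathfrak X$, and no composition factor of $N$ lies in $\mathfrak X$.

Suppose $N$ is abelian. For $v\in N$ we have $[v,x]\in N\cap\langle x,x^v\rangle=1$. So $N$ is central, and its order is coprime to $|G/N|$. It is therefore a direct factor, and $G=N$. This contradicts $\langle x\rangle\in\mathfrak X$.

Thus $N$ is nonabelian, and $x$ does not centralize it. Hence $x\notin(N\langle x\rangle)_{\mathfrak X}$, so $G=N\langle x\rangle$. Let $L=\langle u,v\rangle$ be a simple factor of $N$. If $L\ne N$, then $[x,u]$ and $[x,v]$ project to $u$ and $v$ in $L$. In that case $\langle x,x^u,x^v\rangle$ involves $L$, which is impossible. So $N=L$. ∎

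For $L$ nonabelian simple and $1\ne x\in\mathrm{Aut}(L)$, let $\alpha(x,L)$ be the least number of $L$-conjugates of $x$ that generate $\langle L,x\rangle$. For a quasisimple group $K$, we write $\alpha(x,K)$ for $\alpha(x,K/Z(K))$.

Adapting the notation of [YRV], we write $x\leadsto S$ if $S$ is an $x$-invariant nonabelian simple section of $L$, of order less than $|L|$, on which $x$ acts nontrivially.

**Lemma 1.2.** *Let $x$ normalize a quasisimple subgroup $K<L$ and act nontrivially on it. Suppose that $N_L(K)/K$ is solvable and that every proper subgroup of $L$ containing $K$ normalizes $K$. Then $\alpha(x,L)\le\alpha(x,K)+1$.*

*Proof.* Take $\alpha(x,K)$ conjugates that generate a group containing $K$, and add a conjugate that does not normalize $K$. Call the resulting group $R$. If $R\cap L<L$, then $K$ is the last term of the derived series of $R\cap L$. So $K$ is normal in $R$, a contradiction. ∎

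**Lemma 1.3** [GL, Lemma 15]. *Let $x\in\mathrm{Aut}(L)$ be an involution. If $C_L(x)$ has even index and trivial centre, then $x$ normalizes, but does not centralize, some conjugate of $C_L(x)$.*

### 1.2. Information on almost simple groups

We follow [GLS] for automorphisms of groups of Lie type. The defining characteristic is $p$. A field or graph-field automorphism of prime order may be taken to be canonical [GLS, Proposition 4.9.1]. Maximal subgroups are taken from [Atlas] and [BHR, Chapter 8]. The latter includes the lists of Cooperstein and Kleidman for $G_2$, ${}^2G_2$, ${}^3D_4$ and $D_4$.

**Lemma 1.4.** *Let $x\in\mathrm{Aut}(L)$ have prime order, and put $\alpha=\alpha(x,L)$.*

1. *For $\mathrm{Alt}_n$, we have $\alpha\le n-1$. If $n\ge7$ and $x$ is not a transposition, then $\alpha\le n/2$.*
2. *For $L_2(q)$ and $|x|>2$, we have $\alpha=2$, except that $\alpha=3$ when $(q,|x|)=(9,3)$. For involutions $\alpha\le3$, except for field involutions and the diagonal involutions of $L_2(5)$. For these $\alpha\le4$, or $q=9$ and $\alpha=5$.*
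3. *For $L_3^\pm(q)$, we have $\alpha\le3$, except for graph-field involutions and the inner involutions of $U_3(3)$. For these $\alpha\le4$.*
4. *For $L_4^\pm(q)$, we have $\alpha\le4$, except for graph involutions and the transvections of $U_4(2)$. If $q>2$, then always $\alpha\le6$.*
5. *For $\mathrm{PSp}_4(q)$, we have $\alpha\le4$ if $|x|>2$. For involutions $\alpha\le5$, or $q=3$ and $\alpha\le6$.*
6. *For $L_n^\pm(q)$ with $n\ge5$, we have $\alpha\le n$.*
7. *For $\mathrm{PSp}_n(q)$ with $n\ge6$ and $\mathrm P\Omega^\varepsilon_n(q)$ with $n\ge7$, we have $\alpha\le\lfloor n/2\rfloor+3$, unless $x$ is a reflection or a transvection. For these $\alpha\le n$, except that $\alpha\le n+1$ in symplectic groups with $q$ even.*
8. *If $x$ is induced by an irreducible element of $\mathrm{GL}_n(q)$, then $\alpha(x,L_n(q))\le3$.*
9. *For $G_2$, $F_4$, $E_6^\pm$, $E_7$, $E_8$, we have $\alpha\le5,8,9,10,11$ respectively. For ${}^2F_4(q)'$, we have $\alpha\le4$.*
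10. *For sporadic groups $\alpha\le4$, except for the $3$-transpositions of the Fischer groups. For these $\alpha\le6$.*

The bound for ${}^2F_4(q)'$ is from [RZ1], and (10) is from [RZ2]. The rest is from [GS]; see also [YRV, Table 2 and Lemmas 1.10, 1.16].

**Lemma 1.5.** *If $L$ is of Lie type and $x\in L$ is regular semisimple, then $\alpha(x,L)\le4$.*

*Proof.* The group $L$ is generated by two semisimple elements [GM, Theorem 3.1]. Each of them is a product of two conjugates of $x$ [Go, Theorem 2]. ∎

We assign *weights* to certain simple groups. If several rows apply, take the largest value.

| $S$ | $\omega(S)$ |
|---|---|
| $\mathrm{Alt}_d$ | $d$ |
| $L_d^\pm(q)$ and $\mathrm{PSp}_d(q)'$ with $d\ge4$; $\Omega_d(q)$ with $d\ge5$ odd | $2\lfloor d/2\rfloor+2$ |
| $\mathrm P\Omega_d^\pm(q)$ with $d\ge6$ even | $d$ |
| $\mathrm P\Omega_8^+(q)$ | $9$ |
| $L_2(q^2)$ | $5$ |
| $L_3(q^2)$, ${}^2F_4(2)'$ | $6$ |
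| $F_4(q)$, $E_6(q)$ | $10$ |
| $E_7(q)$ | $12$ |

**Lemma 1.6.** *Let $\mathfrak X$ satisfy $(*)$ with $m\ge4$. If $S\in\mathfrak X$, then $m\ge\omega(S)$. If $q$ is odd, $d\ge6$ is even, and both groups $\mathrm P\Omega_d^\pm(q)$ lie in $\mathfrak X$, then $m\ge d+1$.*

*Proof.* The claim for $\mathrm{Alt}_d$ is immediate from $(*)$. So is the claim for $\mathrm{PSp}_d(q)$ with $q$ odd, since then $d<2\lfloor m/2\rfloor$. For $q$ even, use $\mathrm{Sym}_{d+2}\le\mathrm{Sp}_d(2)$. The group $L_d^\pm(q)$ involves $\mathrm{PSp}_{2\lfloor d/2\rfloor}(q)$.

For $q$ odd, the heart of the permutation module of $\mathrm{Alt}_{d+1}$ is a nondegenerate orthogonal space of dimension $d$ or $d-1$. So $\mathrm{Alt}_{d+1}$ is involved in $\Omega_d(q)$ if $d$ is odd, and in one of the groups $\Omega_d^\pm(q)$ if $d$ is even. For even $d$, both of these contain $\Omega_{d-1}(q)$, which is $\mathrm{Sp}_{d-2}(q)$ when $q$ is even.

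Reduction of the $E_8$ lattice shows that $\mathrm P\Omega_8^+(q)$ involves $\mathrm{Alt}_9$. The group $L_2(q^2)$ involves $\mathrm{Alt}_5$, while $L_3(q^2)$ and ${}^2F_4(2)'$ involve $\mathrm{Alt}_6$. For the last two rows, use the subsystems $B_4$, $D_5$ and $D_6$. ∎

We also need standard facts about elements of prime order in classical groups [BG, Chapter 3]. Let $V$ be the natural module, of dimension $n$. Let $x$ have prime order $r$ and be induced by a linear map $\hat x$, which is a similarity if $V$ carries a form. For $r\ne p$, a *block* is a minimal $\hat x$-invariant subspace, taken among nondegenerate subspaces if $V$ carries a form. Then $V$ is a direct, respectively orthogonal, sum of blocks.

**(B1)** Let $L=L_n^\varepsilon(q)$, and suppose that no block has dimension $1$. Then all blocks have the same dimension $c$. Either $r\nmid q-\varepsilon$ and we may take $|\hat x|=r$, or $r\mid q-\varepsilon$ and $\hat x$ has characteristic polynomial $(z^r-\mu)^{n/r}$.

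**(B2)** Let $V$ be symplectic or orthogonal, and let $r\ne p$ be odd. Take $|\hat x|=r$. Then $V$ is the orthogonal sum of $C_V(\hat x)$ and mutually isometric blocks of some even dimension $c$.

**(B3)** Let $V$ be symplectic or orthogonal, and let $r=2\ne p$. We may take $\hat x^2=\mu$, where $\mu$ is $1$ or a nonsquare. The multiplier of $\hat x$ is $\pm\mu$.

- If the multiplier is $\mu=1$, the eigenspaces are nondegenerate.
- If it is $-\mu$, the blocks have dimension $2$. When $V$ is orthogonal and $n=8$, the map $\hat x$ acts nonscalarly on some invariant totally singular $4$-space.
- If it is $\mu\ne1$, the form is the trace of a form of the same kind over $\mathbb F_q[\hat x]=\mathbb F_{q^2}$. Symplectic blocks then have dimension $4$ and are isomorphic. Orthogonal blocks have dimension $2$, and both types occur.

**(B4)** Suppose $V$ carries a form, and either $r\neq p$ is odd or $V$ is symplectic. The orthogonal sum of two isomorphic blocks contains an invariant totally singular subspace that is isomorphic to either block as a module.

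**(B5)** Let $V$ be orthogonal. If $\hat x$ has a nonsingular eigenvector, it can be chosen so that $x$ acts nontrivially on the group $\Omega_{n-1}$ fixing it. If $p=r=2$ and there is no such vector, then $C_V(\hat x)$ is totally singular of dimension $n/2$. In that case $V$ has plus type and $x\in L$.

### 1.3. Parabolic subgroups

Here $L$ is of Lie type, has twisted rank at least $2$, and is not ${}^2F_4(q)'$. Let $P$ be the standard maximal parabolic subgroup obtained by deleting the simple root $\gamma$. Put $Q=O_p(P)$. Let $J_1,\dots,J_t$ be its Levi components, generated by root subgroups $U_\beta$.

**Lemma 1.7.**

1. *Let $1\ne x\in L$ be unipotent. Some conjugate of $x$ lies in $P\setminus Q$ for some $P$. This holds for a prescribed $P$ if its Levi subgroup has a simple root of each length that occurs in the Dynkin diagram of $L$.*
2. [GS, Lemma 2.2] *A nontrivial semisimple element lying in a proper parabolic subgroup of $\mathrm{Inndiag}(L)$ is conjugate into a maximal Levi subgroup, none of whose components it centralizes.*

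*Proof of* (1). Let $U$ be the standard Sylow $p$-subgroup, and let $P_\delta$ be the minimal parabolic subgroup attached to a simple root $\delta$. Let $\Gamma$ be the set of $\delta$ with $x^L\cap U\not\subseteq O_p(P_\delta)$.

If $\Gamma$ were empty, then $x^L\cap U$ would be invariant under every $P_\delta$, and hence under $L$. This is impossible.

Now let $\delta\in\Gamma$ be joined to $\delta'$ by a single edge. Some conjugate of $x$ has nontrivial image in the corresponding Levi component $\mathrm{SL}_3$. That image is regular or a transvection, and in both cases $\delta'\in\Gamma$. So $\Gamma$ contains all simple roots of some length. ∎

Induction through parabolic subgroups goes back to [GS]. Overgroups of unipotent radicals are studied in general in [T]; we prove the special case that we need.

**Lemma 1.8.** *Let $x\in\mathrm{Aut}(L)$ normalize $P$, and let $H$ be generated by $k$ conjugates of $x$ under $P$. Suppose that, for each $i$, one of the following holds:*

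- *$J_i\le HQ$;*
- *$J_i$ has rank one, and $N_H(J_iQ)$ normalizes no Sylow $p$-subgroup of $J_iQ$.*

*Then:*

1. *If $Q\le H$, then $\alpha(x,L)\le k+1$.*
2. *If $Q/\Phi(Q)$ has a unique maximal $H$-submodule, and $H$ acts nontrivially on the quotient, then $\alpha(x,L)\le k+2$.*

*Proof.* (1) Choose $y\in x^L$ not normalizing $P$, and put $R=\langle H,y\rangle$. Since $y$ preserves the $L$-class of $P$, we have $Q^y=Q^g$ for some $g\in L\setminus P$. After conjugating $R$ by an element of $P$, we may assume that $R$ contains $Q$ and $Q^w$. Here $w\ne1$ has minimal length in its double coset with respect to the Weyl group of $P$.

By minimality, $w\gamma$ is negative and is not a root of the Levi subgroup. So $U_{-\gamma}\le Q^w$. Hence $R$ contains a representative of the reflection $s_\gamma$.

Let $\beta$ be the simple root of $J_i$ adjacent to $\gamma$. Since $s_\gamma\beta$ is a root of $Q$, we get $U_\beta\le R$. In the second alternative of the hypothesis, $R$ therefore contains two distinct Sylow $p$-subgroups of $J_iQ$. These generate $J_iQ$, because $J_i$ has rank one. So $R$ contains $U_{\pm\delta}$ for every simple root $\delta$, and $L\le R$.

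(2) Let $Q_0$ be the preimage in $Q$ of the maximal submodule. Some generator $x_1$ of $H$ acts nontrivially on $Q/Q_0$. Choose $u\in Q$ with $[x_1,u]\notin Q_0$. Then $\langle H,x_1^u\rangle\cap Q$ covers $Q/\Phi(Q)$, so it equals $Q$. Now apply (1). ∎

**Lemma 1.9.** *Let $x$ normalize $P$ and each $J_iQ$, and act nontrivially on each $J_i$ modulo $Q$. Suppose that $t\le3$, that the $J_i$ are quasisimple, and that $Q/\Phi(Q)$ is irreducible for $J_1\cdots J_t$. Let $k\ge\alpha(x,J_i)$ for all $i$, with strict inequality whenever $J_i/Z(J_i)$ is isomorphic to another of these simple groups. Then $\alpha(x,L)\le k+2$.*

*Proof.* Choose a minimal generating tuple of conjugates on each component, and lengthen it to a $k$-tuple by repeating entries. For $2\le l<k$, a $k$-set has at least three partitions into $l$ parts. So isomorphic components can be given different patterns of equal entries.

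Conjugating independently by the $J_i$, we obtain $k$ conjugates of $x$ that realize all these tuples at once. The last term of the derived series of the group $H$ they generate projects onto each $J_i/Z(J_i)$. No two of these projections are linked by an isomorphism, since such an isomorphism would match the two patterns. Hence $J_1\cdots J_t\le HQ$, and Lemma 1.8(2) applies. ∎

The modules $Q/\Phi(Q)$ used below are the first layers of the unipotent radicals, as described in [ABS].

## 2. Proof of Proposition 1

Any $m$ transpositions generate a direct product of symmetric groups of degree at most $m+1$. If $\mathrm{Sym}_{m+1}\in\mathfrak X$, this product lies in $\mathfrak X$. But the transpositions generate $\mathrm{Sym}_N$, which lies outside $\mathfrak X$ for large $N$.

Next let $H\le\mathrm{Sp}_{2N}(p)$ be generated by $m$ transvections whose centres span $W$. Then $H$ acts trivially on $V/W$ and on the radical $W_0$ of $W$. So $H$ is an extension of a $p$-group by a subgroup of $\mathrm{Sp}(W/W_0)$, and $\dim W/W_0\le2\lfloor m/2\rfloor$. If $\mathrm{Sp}_{2\lfloor m/2\rfloor}(p)\in\mathfrak X$, then $H\in\mathfrak X$. But a class of transvections generates $\mathrm{Sp}_{2N}(p)$, which lies outside $\mathfrak X$ for large $N$. ∎

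## 3. Proof of Theorem 3

Take a counterexample with $|L|$ least. Replacing $x$ by a power, we may assume that it has prime order $r$. Put $\alpha=\alpha(x,L)$. We may replace $\langle x\rangle$ by any conjugate under $\mathrm{Aut}(L)$.

**(i)** *We have $\alpha>m\ge4$. If $x\leadsto S$, then $S\in\mathfrak X$ and $\alpha>m\ge\omega(S)$.*

The first claim holds because $L\notin\mathfrak X$. Suppose $x\leadsto S$ and $S\notin\mathfrak X$. By minimality, some $m$ conjugates of $x$ induce on $S$ a group outside $\mathfrak X$, a contradiction. Now apply Lemma 1.6.

So a case is excluded once we show that $\alpha\le4$, or that $\alpha\le\omega(S)$ for some $S$ with $x\leadsto S$. We use Lemma 1.4 without further mention. By Lemma 1.5, $x$ is not a regular semisimple element of $L$.

**(ii)** *$L$ is neither sporadic nor alternating.*

A $3$-transposition of a Fischer group is a transposition in a subgroup $\mathrm{Sym}_7$. So $x\leadsto\mathrm{Alt}_7$, while $\alpha\le6$.

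Let $L=\mathrm{Alt}_n$, so that $n\ge6$. If $n=6$, then $\alpha>4$ forces $x$ to be conjugate in $\mathrm{Aut}(L)$ to a transposition. If $x$ fixes a point, then $x\leadsto\mathrm{Alt}_{n-1}$ and $\alpha\le n-1$.

Otherwise $\alpha\le n/2$, so $n\ge10$. If $x$ has at least two cycles, then $x\leadsto\mathrm{Alt}_{n-r}$ and $n-r\ge n/2$. If $x=(1\,2\,\dots\,n)$, then $x$ and its conjugate by $(1\,2\,3)$ generate a primitive group containing a $3$-cycle. So $\alpha=2$.

**(iii)** *$L$ is not $L_2(q)$, $L_3^\pm(q)$, $L_4^\pm(q)$ or $\mathrm{PSp}_4(q)$.*

Recall that $L_2(9)\cong\mathrm{Alt}_6$, $L_4(2)\cong\mathrm{Alt}_8$ and $U_4(2)\cong\mathrm{PSp}_4(3)$. So only involutions of $\mathrm{PSp}_4(q)$ and graph involutions of $L_4^\pm(q)$ remain, both with $q\ge3$.

Let $L=\mathrm{PSp}_4(q)$. For a field involution, $q$ is a square, $x\leadsto L_2(q)$ and $\alpha\le5$. For $q$ even, every class of involutions of $L$ meets $\mathrm{Sp}_4(2)$, and the canonical graph-field involution normalizes this subgroup. So $x\leadsto\mathrm{Alt}_6$.

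For $q$ odd, an inner-diagonal involution has an eigenspace of dimension at least $3$ on the orthogonal $5$-space. This eigenspace contains a vector whose orthogonal complement has minus type. So $x\leadsto L_2(q^2)$. That group has weight at least $5$, and weight $6$ if $q=3$.

Now let $x$ be a graph involution of $L=\mathrm P\Omega_6^\pm(q)$, so that $\alpha\le6$. If $x$ has a nonsingular eigenvector, then $x\leadsto\mathrm{PSp}_4(q)$. Otherwise $q$ is odd, by (B5). In (B3), multiplier $-\mu$ gives an inner-diagonal element, so the multiplier is a nonsquare $\mu$.

Choose a block $B$ with $B^\perp$ of minus type. Then $x$ induces an inner-diagonal involution on $K=\Omega(B^\perp)\cong L_2(q^2)$. This excludes $q=3$.

For $q\ge5$, three conjugates of $x$ generate $K\langle x\rangle$. Add a conjugate that does not stabilize $B$, and call the resulting group $R$. By [BHR], every maximal subgroup of $L$ containing $K$ stabilizes $B$ or a point of $B$. Since $x$ is irreducible on $B$ and normalizes $R\cap L$, the assumption $R\cap L<L$ implies that $R\cap L$ stabilizes $B$. But $B$ is the only $K$-invariant $2$-space, so $R$ would stabilize it too. Hence $\alpha\le4$.

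**(iv)** *$L$ is not $L_n^\varepsilon(q)$ with $n\ge5$.*

Here $\alpha\le n$. The group $L_{n-1}^\varepsilon(q)$ has weight at least $n$, and so does $L_{n-2}^\varepsilon(q)$ when $n$ is even.

A field or graph-field automorphism satisfies $x\leadsto L_{n-1}^\varepsilon(q)$. A graph involution acts nontrivially on an $n$-dimensional symplectic or orthogonal subgroup [YRV, Lemma 1.7], and such a subgroup has weight at least $n$.

*Let $x$ be unipotent.* Apply Lemma 1.7 to the stabilizer of a point, singular if $\varepsilon=-$. This excludes the linear groups and the unitary groups with $n$ even.

So let $L=U_n(q)$ with $n$ odd. The space $V$ is an orthogonal sum of Jordan blocks. If one has size $1$, then $x\leadsto U_{n-1}(q)$. Otherwise $p$ is odd, and $x-1$ has rank at least $(n+1)/2$.

There is then a singular fixed vector $v$ such that $x-1$ has rank at least $2$ on $v^\perp/\langle v\rangle$. Indeed, the rank drops by at most $2$. The only doubtful case has Jordan blocks of sizes $3$ and $2$, and there we take $v$ in the smaller one.

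Let $P$ be the stabilizer of $\langle v\rangle$. Then $M=Q/\Phi(Q)$ is the natural module for $J_1=\mathrm{SU}_{n-2}(q)$. So $|M|=q^{2(n-2)}$ and $|[M,x]|\ge q^4$. Choose conjugates $x_1,\dots,x_{n-2}$ that generate $J_1$ modulo $Q$. Conjugating $x_2,\dots,x_{n-2}$ by elements of $Q$ gives at least $q^{4(n-3)}$ tuples that are distinct modulo $\Phi(Q)$.

Suppose one of these tuples generates a group not containing $Q$. Modulo $\Phi(Q)$, it generates a complement to $M$ containing $x_1$, and that complement determines the tuple. By [GK], $J_1$ is generated by the image of $x_1$ and one further element. So there are at most $|M|$ such complements.

Since $4(n-3)>2(n-2)$, some tuple generates a group containing $Q$. Lemma 1.8(1) gives $\alpha\le n-1$. This is $4$ if $n=5$, and is $\omega(U_{n-2}(q))$ otherwise.

*Let $x$ be semisimple.* If a block has dimension $1$, we may choose it so that $x\leadsto L_{n-1}^\varepsilon(q)$. So let $n=tc$, with $t$ blocks of dimension $c\ge2$ as in (B1).

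If $r\mid q-\varepsilon$, then $\hat x$ is conjugate to a nondiagonal monomial matrix, so $x\leadsto\mathrm{Alt}_n$. Thus $r\nmid q-\varepsilon$ and $x\in L$. Since $x$ is not regular, two blocks are isomorphic. Also $x\leadsto L_{n-c}^\varepsilon(q)$, which excludes $c=2$. So $c\ge3$.

Suppose $t=2$.

- If $\varepsilon=+$, apply Lemma 1.9 to the stabilizer of a block with $k=4$, using Lemma 1.4(8). This gives $\alpha\le6$. Moreover $x\leadsto L_c(q^2)$, since two copies of a matrix in $\mathrm{GL}_c(q)$ represent that matrix in $\mathrm{GL}_c(q^2)$.
- If $\varepsilon=-$, then by (B4) $x$ stabilizes a maximal totally singular subspace. It induces a regular element of $L_c(q^2)$. Lemmas 1.5 and 1.9 give $\alpha\le6$.

In both cases $\omega(L_c(q^2))\ge6$, a contradiction.

Suppose $t\ge3$. Apply Lemma 1.9 to the stabilizer of the sum of two blocks if $\varepsilon=+$. If $\varepsilon=-$, apply it to the stabilizer of the totally singular $c$-space given by (B4). The module is the tensor product of the two natural modules. The component $\mathrm{SU}_3(2)$ cannot occur, since it would force $r=3=q+1$. We obtain:

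| Case | Components | Bound for $\alpha$ |
|---|---|---|
| $\varepsilon=+$, $t=3$ | $\mathrm{SL}_{2c}(q),\ \mathrm{SL}_c(q)$ | $2c+2$ |
| $\varepsilon=+$, $t=4$ | $\mathrm{SL}_{2c}(q),\ \mathrm{SL}_{2c}(q)$ | $2c+3$ |
| $\varepsilon=+$, $t\ge5$ | $\mathrm{SL}_{2c}(q),\ \mathrm{SL}_{n-2c}(q)$ | $n-2c+2$ |
| $\varepsilon=-$ | $\mathrm{SL}_c(q^2),\ \mathrm{SU}_{n-2c}(q)$ | $n-2c+2$ |

Each bound is at most $\omega(L_{n-c}^\varepsilon(q))$.

**(v)** *Let $L$ be $\mathrm{PSp}_{2c}(q)$ with $q$ odd, or $\mathrm P\Omega_{2c}^+(q)$, where $c\ge4$ is even. Then $x$ is not induced by a similarity that acts nonscalarly on an invariant totally singular $c$-space.*

Otherwise $x\leadsto L_c(q)$. The unipotent radical of the stabilizer is the symmetric or exterior square of the natural module of $\mathrm{SL}_c(q)$. Lemma 1.9 gives $\alpha\le c+2=\omega(L_c(q))$.

**(vi)** *$L$ is not $\mathrm{PSp}_n(q)$ with $n\ge6$.*

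The group $\mathrm{PSp}_{n-2}(q)$ has weight $n$. This excludes field automorphisms.

Let $q$ be even. A transvection is a transposition in $\mathrm{Sym}_{n+2}\le L$, and $\alpha\le n+1$. Any other element of $L$ has $\alpha\le n$ and lies in one of the subgroups $\mathrm O_n^\pm(q)$ [D]. So $x\leadsto\Omega_n^\pm(q)$, which has weight at least $n$.

Let $q$ be odd, so that $\alpha\le n$. If $x$ is unipotent or has a block of dimension $2$, then $x\leadsto\mathrm{PSp}_{n-2}(q)$. Otherwise there are $t$ blocks of even dimension $c\ge4$.

If $t\ge3$, then $x\leadsto\mathrm{PSp}_{n-c}(q)$, of weight $n-c+2\ge n/2+3\ge\alpha$. If $t\le2$, then $t=2$ and the blocks are isomorphic, because $x$ is not regular. This contradicts (B4) and (v).

**(vii)** *If $L$ is $\mathrm P\Omega_8^+(q)$ or ${}^3D_4(q)$, then $x$ is not a graph or graph-field automorphism of order $3$.*

Let $P$ correspond to the central node of the $D_4$ diagram. Then $M=Q/\Phi(Q)$ is the $8$-dimensional tensor product module for $\mathrm{SL}_2(q)^3$ or $\mathrm{SL}_2(q^3)$.

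*Suppose first that $x$ normalizes $P$.* For ${}^3D_4(q)$ we have $\alpha(x,L_2(q^3))=2$, so $\alpha\le4$ by Lemma 1.9.

For $\mathrm P\Omega_8^+(q)$, the element $x$ permutes the three components cyclically. Identify them by means of $x$, and work modulo $Q$ and their centres. Every triple with product $1$, in the appropriate order, has the form $x^{-1}x^g$. Choose $g$ so that the triple is $(u,v,w)$, where $|u|=2<|v|$ and $\langle u,v\rangle=L_2(q)$.

The group $H=\langle x,x^g\rangle$ contains the cyclic shifts of this triple. These project onto $L_2(q)$ in each component. We check that $H$ is irreducible on $M$.

- If $q\ge4$, the shifts generate $L_2(q)^3$, because $|u|\ne|v|$.
- If $q=3$, the cube of the triple is $(u,1,1)$. So $H$ induces on $M$ a group containing the irreducible group $Q_8\circ Q_8\circ Q_8$.
- If $q=2$, the squares of the shifts generate $3^3$, which has four nonisomorphic constituents on $M$. The cubes of the shifts permute these transitively.

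Lemma 1.8(2) now gives $\alpha\le4$.

This covers the canonical automorphisms. It also covers $p=3$, since then $x$ normalizes a Borel subgroup. By [GLS, Table 4.7.3A], just one class of subgroups $\langle x\rangle$ remains. It consists of graph automorphisms with centralizer of type $A_2$, for $p\ne3$. The canonical class has centralizer of type $G_2$.

*Consider this remaining class,* and put $G=\langle L,x\rangle$. Let $T$ be the maximal torus of $L$ of type $(q^2+1)^2$ in $\mathrm P\Omega_8^+(q)$, or of order $q^4-q^2+1$ in ${}^3D_4(q)$. Let $T_0$ be its odd part. The primes dividing $|T_0|$ divide neither $|G_2(q)|$ nor $|\mathrm{PGL}_3^\pm(q)|$.

The torus $T$ is the centralizer of a Sylow subgroup of $L$, and $3\nmid|N_L(T)|$. By the Frattini argument, some $y\in G\setminus L$ of order $3$ normalizes $T$. It acts on $T_0$ without nontrivial fixed points.

It therefore centralizes no nontrivial subtorus of the corresponding algebraic torus, since such a subtorus would meet $T_0$. So $y$ permutes the $24$ roots in $3$-cycles, and its centralizer has dimension $8$. Thus we may take $x=y$.

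Since $T_0$ has two generators, three conjugates of $x$ generate $T_0\langle x\rangle$. By Kleidman's lists, $N_G(T)$ is the only maximal subgroup of $G$ containing this group. Hence $\alpha\le4$.

**(viii)** *$L$ is not $\mathrm P\Omega_n^\varepsilon(q)$ with $n\ge7$.*

We take $q$ odd when $n$ is odd. Always $\alpha\le n$.

By (vii), and after applying triality if necessary, a field or graph-field automorphism is induced by a semilinear map that fixes pointwise a form of $V$ over a subfield. If $n$ is even, then $x\leadsto\Omega_{n-1}(q)$, of weight $n$. If $n$ is odd, then $x\leadsto\Omega_{n-2}(q)$, of weight $n-1\ge\lfloor n/2\rfloor+3$. So we may assume that $x$ is induced by a similarity.

Suppose $x$ has a nonsingular eigenvector, and apply (B5). For $n$ even we obtain a section of weight $n$. For $n$ odd we obtain weight at least $n-1$, which suffices unless $x$ is a reflection. For a reflection, both groups $\mathrm P\Omega_{n-1}^\pm(q)$ occur, so $m\ge n$ by Lemma 1.6.

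Hence there is no such eigenvector, and $\alpha\le\lfloor n/2\rfloor+3$.

*Let $r=p$.* Then $x\in L$, and $L\ne\Omega_8^-(2)$ by (B5). Lemma 1.7 gives $x\leadsto\mathrm P\Omega_{n-2}^\varepsilon(q)$, which suffices unless $n=8$. If $n=8$, this section is $L_4^\varepsilon(q)$. Lemma 1.9, applied to its orthogonal module with $k=4$, gives $\alpha\le6$, which is its weight.

*Let $r\ne p$.* There are $t$ blocks of even dimension $c$, and $c=2$ if $r=2$. If $t\le2$, then (B4) and (v) give a contradiction, as in (vi).

If $t\ge3$, then $x\leadsto\mathrm P\Omega_{n-c}^\pm(q)$. This suffices when $n-c\ge n/2+3$, that is, when $c(t-2)\ge6$. If $(t,c)=(3,4)$, then $x\leadsto\mathrm P\Omega_8^+(q)$ and $\alpha\le9$.

There remains $(t,c)=(4,2)$, where $m\ge6$ and $\alpha\le7$. If blocks of both types exist, then $m\ge7$ by Lemma 1.6. Together with (B3) and (v), this excludes $r=2$. Step (v) also excludes $r\mid q-1$.

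So $r$ is odd and divides $q+1$. Since $x$ is not regular, two of the blocks, say $B_1$ and $B_2$, are isomorphic. By (B4) and (v), the other two blocks $B_3$ and $B_4$ are not isomorphic. In particular $r\ge5$ and $q\ge4$.

Now $x$ stabilizes a totally singular $2$-space in $B_1\perp B_2$. It acts nontrivially on all three components $\mathrm{SL}_2(q)$ of the stabilizer. The module is their tensor product. Lemma 1.9 with $k=3$ gives $\alpha\le5$.

**(ix)** *$L$ is not of type ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$ or ${}^3D_4$.*

For ${}^2F_4$ we have $\alpha\le4$. For the next two families we use an observation from [RZ1]: if $\langle x,x^g\rangle$ contains $z\in L$ with $\alpha(z,L)=2$, then $\alpha\le4$. Note that $\alpha(z,L)=2$ whenever $z$ and an involution generate $L$.

*Suzuki groups.* Every element of order greater than $2$ generates $L$ together with some involution [E]. Some $\langle x,x^g\rangle$ contains such an element. This is clear if $x\in L$ has odd order. In the other cases, $x$ normalizes but does not centralize a torus of order $q-1$.

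*Ree groups ${}^2G_2(q)$, $q\ge27$.* Lemma 1.2 with $K=L_2(q)$ covers field automorphisms, involutions, and the two classes of elements of order $3$ that meet $K$. Semisimple elements of odd order are regular.

The remaining class of elements of order $3$ meets ${}^2G_2(3)'\cong L_2(8)$. So some $\langle x,x^g\rangle$ contains an element $z$ of order $7$. The Sylow $7$-subgroups are cyclic and $L$ is $(2,3,7)$-generated [M]. Hence $\alpha(z,L)=2$.

*The groups $G_2(q)$, $q\ge3$.* Here $\alpha\le5$. Let $K=\mathrm{SL}_3(q)$ be generated by long root subgroups. It satisfies the hypotheses of Lemma 1.2 on overgroups.

Up to conjugacy, the following normalize $K$: field automorphisms, involutions of $L$, and elements of a long root $\mathrm{SL}_2(q)$. Each induces a nontrivial automorphism of $K$ that is not graph-field. (For $q$ even, a short root involution induces a graph automorphism.) So $\alpha\le4$ for all of these.

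By Lemma 1.3, a graph-field involution acts nontrivially on a subgroup ${}^2G_2(q)'$. That group has one class of involutions and is generated by three of them [MSW]. Lemma 1.2 again gives $\alpha\le4$.

So $x\in L$ has odd order. A nonregular semisimple element centralizes a long or short root $\mathrm{SL}_2(q)$, and hence lies in one of the other length. Using Lemma 1.7 for unipotent elements, we may assume that $x$ acts nontrivially on the component $J_1=\mathrm{SL}_2(q)$ of a maximal parabolic subgroup. If $p=2$, this component is short.

If $q\in\{4,9\}$, then $m\ge5$. Otherwise two conjugates of $x$ generate $J_1$ modulo $Q$. Let $N$ be the natural module of $J_1$. The module $Q/\Phi(Q)$ is as follows.

- For $p\ge5$, it is $N$ or $S^3N$, and is irreducible.
- For $p=2$, it is $N\otimes N^{(2)}$, and is irreducible because $q\ge8$.
- For $p=3$, it is an extension of two Frobenius twists of $N$. The extension is nonsplit, since a root element does not act quadratically.

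In each case Lemma 1.8(2) gives $\alpha\le4$.

*The groups ${}^3D_4(q)$.* Let $P$ be as in (vii). If $x$ has odd order and acts nontrivially on the component $\mathrm{SL}_2(q^3)$, then Lemma 1.9 gives $\alpha\le4$. For a field involution it gives $\alpha\le6$, while $x\leadsto L_3(q)$ with $q$ a square. So $x\in L$.

We use the lists of conjugacy classes in [DM, S]. A nonregular semisimple element of odd order lies in a conjugate of $\mathrm{SL}_2(q^3)$ or in a long root $\mathrm{SL}_2(q)$. For $p$ odd, the nontrivial elements of $Q$ are root elements or are conjugate to regular unipotent elements of $\mathrm{SL}_3^\pm(q)$. Short root elements are conjugate into $\mathrm{SL}_2(q^3)$. Every involution is conjugate into $G_2(q)$.

Thus in all remaining cases $x$ normalizes a long root subgroup $K=\mathrm{SL}_3^\varepsilon(q)$, with $\alpha(x,K)\le3$.

The maximal subgroups of $L$ containing $K$ are $N_L(K)$ and conjugates of $G_2(q)$. We have $|N_L(K):N_{G_2(q)}(K)|=q^2+\varepsilon q+1$. The group $G_2(q)$ has one class of subgroups isomorphic to $K$, or two if $p=3$. So there are at most $q^2+q+2$ maximal overgroups, or at most $2q^2+2q+3$ if $p=3$. Both numbers are less than $q^4-q^2+1$.

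By [LLS, Theorem 1], each maximal subgroup contains at most the proportion $1/(q^4-q^2+1)$ of $x^L$. Some conjugate of $x$ therefore lies in none of these overgroups, and $\alpha\le4$.

**(x)** *$L$ is not $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$.*

*Let $x\notin\mathrm{Inndiag}(L)$.* A field automorphism of $F_4$, $E_7$ or $E_8$ acts nontrivially on a subsystem subgroup $B_4$, $D_6$ or $D_7$ respectively. The weights $10,12,14$ suffice.

For $E_6^\pm(q)$ we claim that $x\leadsto F_4(q)$. This is clear for field and graph-field automorphisms. A graph involution is conjugate to the canonical one $\tau$, or to $\tau z$ with $z$ an involution in $C_L(\tau)=F_4(q)$; see [GLS, Table 4.5.1] and [AS, §19]. The element $\tau z$ acts on $F_4(q)$ as $z$ does. For $\tau$, use Lemma 1.3.

A graph-field involution of $F_4(q)$ with $q>2$ satisfies $x\leadsto F_4(2)$. For $q=2$, Lemma 1.3 gives $x\leadsto{}^2F_4(2)'$, of weight $6$. Lemma 1.2 then gives $\alpha\le5$.

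*Let $x$ be unipotent.* Apply Lemma 1.7 to the Levi subgroups $C_3$, $D_5$, $D_6$, $D_7$ of $F_4$, $E_6$, $E_7$, $E_8$. Their weights $8,10,12,14$ suffice. For ${}^2E_6(q)$, use the Levi subgroup ${}^2A_5$. Lemma 1.9, applied to its $20$-dimensional module, gives $\alpha\le8=\omega(U_6(q))$.

*Let $x$ be semisimple.* Elements of order $2$ or $3$ are not regular in these groups, and elements of larger prime order lie in $L$. So $x$ is not regular. It therefore centralizes a nontrivial $p$-element and lies in a proper parabolic subgroup. By Lemma 1.7(2), it lies in a maximal Levi subgroup $J$ and centralizes none of its components.

In the untwisted root system, let $\Psi$ be the set of roots whose coefficients at the nodes deleted for $J$ have even sum. This is a closed subsystem, stable under the Frobenius map, and it contains the roots of $J$. It is the root system of the centralizer of an involution in the complex adjoint group. So it appears in the following table.

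| $L$ | $\Psi$ | Lower bounds for the weight of the largest component |
|---|---|---|
| $F_4$ | $B_4,\ C_3A_1$ | $10,\ 8$ |
| $E_6^\pm$ | $D_5,\ A_5A_1$ | $10,\ 8$ |
| $E_7$ | $A_7,\ D_6A_1,\ E_6$ | $10,\ 12,\ 10$ |
| $E_8$ | $D_8,\ E_7A_1$ | $16,\ 12$ |

The element $x$ normalizes the subsystem subgroup defined by $\Psi$. It acts nontrivially on the largest component, because that component contains a component of $J$ of untwisted rank at least $2$. This gives a contradiction unless $L=E_6^\pm(q)$ and $\Psi=A_5A_1$.

In that case $m\ge8$. The possibilities for $J$, with their modules $Q/\Phi(Q)$, are:

- $A_5^\pm(q)$, acting on the exterior cube of its natural module;
- $A_4(q)A_1(q)$, acting on $10\otimes2$;
- $A_2(q)A_2(q)A_1(q)$, acting on $3\otimes3\otimes2$;
- $A_2(q^2)A_1(q)$, acting on $9\otimes2$;
- $A_2(q)A_1(q^2)$, acting on $3\otimes2$ over $\mathbb F_{q^2}$.

If all components are quasisimple, Lemma 1.9 with $k=6$ gives $\alpha\le8$.

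Otherwise one component is $\mathrm{SL}_2(q)$ with $q\le3$. Choose six conjugates as in the proof of Lemma 1.9 on the other components. On $\mathrm{SL}_2(q)$, choose them with no common fixed point on the projective line.

Modulo $Q$, the group they generate contains the quasisimple components. These act absolutely irreducibly on their tensor factor of $Q/\Phi(Q)$. The group also acts irreducibly on the remaining $2$-dimensional factor, so it is irreducible on $Q/\Phi(Q)$. Lemma 1.8(2) gives $\alpha\le8$, a contradiction.

By the classification of finite simple groups, Theorem 3 follows. ∎

## 4. Proofs of Theorems 1 and 2 and the corollaries

**Proof of Theorem 1.** Necessity is Proposition 1. Sufficiency follows from Lemma 1.1 and Theorem 3. ∎

**Proof of Theorem 2.** Condition $(*)$ says exactly that $m\ge\max\{\Upsilon,\sigma\}$. Proposition 1 gives $\mathrm{BS}(\mathfrak X)\ge\Upsilon\ge4$. Now apply Theorem 1. ∎

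**Proof of Corollary 2.** Apply Theorem 1 to the class of groups that do not involve $S$. ∎

If $S$ has prime order $r\ge5$, condition (2) holds with $m=r-1$, because $r$ divides $|\mathrm{Sp}_{r-1}(p)|$ for every $p$. This gives the special case mentioned in the Introduction.

**Proof of Corollary 1.** *The least width.* Take the class of groups all of whose composition factors are involved in $\mathrm{Sym}_n$. It has $\Upsilon=n$. Put $d=\lfloor n/2\rfloor\ge2$. For odd $p$, the $p$-part of $n!$ is at most $p^d$, while that of $|\mathrm{PSp}_{2d}(p)|$ is $p^{d^2}$. So $\sigma\le n$, and the width is $n$.

*Upper bounds.* Let $p$ be an odd prime.

- The group $\mathrm{Alt}_{n+1}$ is involved in $\mathrm{GL}_n(p)\le\mathrm{Sp}_{2n}(p)$. So $\sigma\le2n$.
- The group $\mathrm{Alt}_6$ is involved in $\Omega_5(p)\cong\mathrm{PSp}_4(p)$. So $\sigma\le4$ when $n\le5$.
- The group $\mathrm{Alt}_7$ is involved in one of the groups $L_4^\pm(p)$, and $\mathrm{GL}_4^\pm(p)\le\mathrm{Sp}_8(p)$. So $\sigma\le8$ when $n=6$.

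*The bounds are attained.* For $n\ge6$, take the class of groups that do not involve $\mathrm{Alt}_N$, where $N=n+1$. If $n=6$, it contains $\mathrm{Sp}_6(3)$, since no maximal subgroup of $\mathrm{PSp}_6(3)$ has order divisible by $35$ [Atlas].

Let $N\ge8$, and let $p>N$ be prime. We show that $\mathrm{Sp}_{2N-4}(p)$ does not involve $\mathrm{Alt}_N$. Otherwise choose a minimal subgroup $H$ with a quotient $H/F\cong\mathrm{Alt}_N$. Then $F=\Phi(H)$ and $p\nmid|H|$. So $H$ has a faithful complex symplectic representation of degree $2N-4$.

Every nontrivial permutation representation of $H$ has degree at least $N$. By the Feit–Tits theorem [FT], every nontrivial projective representation has degree at least $N-1$. Hence there is just one nontrivial irreducible constituent, and it is faithful and symplectic.

Suppose $H$ has a noncentral abelian normal subgroup. Its weight spaces in this constituent number at least $N$, so they are lines. The form groups these lines into at most $N-2$ pairs, which $H$ permutes transitively. This is impossible. So every abelian normal subgroup lies in $\{\pm1\}$, and either $|F|\le2$ or $F$ is extraspecial of order $2^{1+2k}$.

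In the extraspecial case, $F$ is irreducible, since otherwise Clifford theory gives a nontrivial projective representation of degree at most $N-2$. So $2^k\le2N-4$, the group $F$ has minus type, and $\mathrm{Alt}_N$ embeds in $\mathrm O_{2k}^-(2)$. Orders exclude this: use the prime $7$ for $k\le3$, the factor $25$ for $k=4$, and size for $k\ge5$.

So $H$ is $\mathrm{Alt}_N$ or its double cover. The nontrivial irreducible characters of degree at most $2N-4$ are then the deleted permutation character and, for $N\le11$, the basic spin characters. None of these is symplectic [Atlas]. Hence $\sigma=2n$. ∎
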